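\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{crr}{Corollary}
\newtheorem*{sharpness}{Sharpness Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Def}{\operatorname{Def}_{\mathcal{F}}}
\newcommand{\Emb}{\operatorname{Emb}_{\mathcal{F}}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dil}{\operatorname{dil}}

\title{Sharp rigidity for coisotropic submanifolds in contact geometry}
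\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a compact coisotropic submanifold of a contact manifold, possibly singular. We prove that a coisotropic submanifold is contact isotopic to $C$ whenever it is the image of a foliation-preserving embedding $\mathcal{C}^1$-close to the inclusion. Hence only countably many contact isotopy classes share a given characteristic foliation. Both statements are optimal. In every contact manifold of dimension at least five, we construct smooth paths of coisotropic submanifolds along which the foliation is constant up to diffeomorphism while the induced pre-contact structure jumps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $C$ be a compact coisotropic submanifold of a contact manifold $(M,\xi)$, with characteristic foliation $\F$. Contactomorphisms respect characteristic foliations, so every submanifold contact isotopic to $C$ belongs to
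\[
\Def(C):=\{C'\subset M\ \text{coisotropic}:\ \text{there is a foliated diffeomorphism } C\to C'\}.
\]
We determine to what extent the converse holds near $C$. We do not require $C$ to be regular, i.e.\ transverse to $\xi$, so $\F$ may be singular. For instance, every hypersurface is coisotropic, but one with non-zero Euler characteristic is never regular. The closest earlier results are the following.
\begin{itemize}
\item Geudens and Tortorella \cite{GT} consider a regular $C$ and a smooth path of embeddings $j_t$, starting at the inclusion, which are foliated diffeomorphisms onto regular coisotropic submanifolds. They show that for small $t$ the path $j_t(C)$ is generated by contactomorphisms defined near $C$. The case in which $\F$ is a fibration is due to Tortorella \cite{T}.
\item Gray's theorem extends to families of hyperplane fields of constant class with a fixed characteristic foliation, by Montgomery and Zhitomirskii \cite{MZ}. Jakubczyk and Zhitomirskii \cite{JZ} treat hyperplane fields with a fixed, possibly singular, characteristic line field. Under an assumption on the singularities they also compare two nearby hyperplane fields, which is an intrinsic forerunner of our theorem for hypersurfaces.
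\item The foliation determines the germ of $\xi$ along a surface in a three-manifold, by Giroux \cite{Gi}. Huang \cite{H} proves this for coisotropic submanifolds foliated by Legendrians, with suitable singularities.
\end{itemize}

Our main result (see Thm.~\ref{thm:main}) needs neither regularity nor a path, and it produces a global isotopy.

\begin{main}
Let $C\subset(M,\xi)$ be any compact coisotropic submanifold. Let $j\colon C\to M$ be a foliated diffeomorphism onto a coisotropic submanifold. If $j$ is sufficiently $\mathcal{C}^1$-close to the inclusion, then there is a compactly supported contact isotopy $\psi_t$ of $M$ with $\psi_1(C)=j(C)$.
\end{main}

The theorem of \cite{GT} also extends to singular $C$, to global isotopies and to the whole time interval (see Cor.~\ref{cor:paths}). Moreover, we get a statement about $\Def(C)$ with no hypothesis on the foliated diffeomorphisms (see Cor.~\ref{cor:countable}).

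\begin{crr}
For every compact coisotropic submanifold $C$, the set $\Def(C)$ is a union of at most countably many contact isotopy classes.
\end{crr}

One would like to say more: that every element of $\Def(C)$ close to $C$ is contact isotopic to $C$, or at least that this holds along smooth paths of submanifolds. This is false (see Thm.~\ref{thm:sharp}).

\begin{sharpness}
Let $(M^{2n+1},\xi)$ be any contact manifold and let $1\le r\le n-1$. There is a smooth path $C_t$ of compact regular coisotropic submanifolds of codimension $r$ with the following properties.
\begin{enumerate}
\item There are foliated diffeomorphisms $C_0\to C_t$ which converge to the inclusion as $t\to0$, in every H\"older norm $\mathcal{C}^{0,\gamma}$ with $\gamma<1$.
\item For $t>0$, no diffeomorphism $C_0\to C_t$ preserves the hyperplane fields induced by $\xi$.
\item Every $\mathcal{C}^\infty$-neighborhood of $C_0$ meets infinitely many contact isotopy classes in $\Def(C_0)$.
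\end{enumerate}
\end{sharpness}

Thus the $\mathcal{C}^1$-topology in the Main Theorem cannot be weakened to a H\"older topology, and ``countably many'' cannot be improved to ``locally finitely many''. There is no conflict with \cite{GT}, where a smooth path comes by definition with a smooth family of foliated diffeomorphisms.

\bigskip
\textbf{Overview of the paper.}

Section~\ref{sec:background} fixes the setup. As in \cite{T,GT}, we encode a contact form by a symplectic form on $TM\oplus\R$, following \cite{V}.

Section~\ref{sec:segment} contains the key observation. If $C$ is coisotropic for two contact forms, with the same characteristic foliation, then it is coisotropic for every contact form on the segment between them. The foliation generally changes along the segment, but the Gray vector field is still tangent to $C$.

In Section~\ref{sec:rigidity} we use the standard device of correcting a $\mathcal{C}^1$-small diffeomorphism to a contactomorphism by Gray's theorem. The key observation shows that the correction does not change the image of $C$. Section~\ref{sec:classes} derives the corollaries.

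Section~\ref{sec:sharp} proves the Sharpness Theorem. The examples are suspensions of contact vector fields that are conjugate by diffeomorphisms but not by contactomorphisms. Contactomorphisms with this property were found, by a different method, by Massot and Niederkr\"uger \cite{MN}. Here we need them to occur along a smooth path.

\section{Background and setup}\label{sec:background}

\subsection{Coisotropic submanifolds}
All maps are smooth, and submanifolds have no boundary. Let $(M^{2n+1},\xi)$ be a contact manifold, and let $\theta$ be the projection $TM\to L:=TM/\xi$. Fix a fiber metric on $L$. Local unit sections are unique up to sign, so $L$ is flat and the usual Cartan calculus applies to $L$-valued forms. An isotopy pulls back such forms by parallel transport along its trajectories. By a \textbf{contact form} we mean an $L$-valued one-form whose kernel is a contact structure. If $\xi$ is coorientable, these are ordinary forms.

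For a submanifold $C$ and $x\in C$, put $\xi_C:=TC\cap\xi$ and
\[
F_x:=\{v\in\xi_x:\ d\theta(v,w)=0\ \text{for all } w\in(\xi_C)_x\}.
\]

\begin{defi}
The submanifold $C$ is \textbf{coisotropic} at $x$ if $F_x\subset T_xC$. If this holds at all points, then $F$ is the \textbf{characteristic distribution} of $C$, and $C$ is \textbf{regular} if it is also transverse to $\xi$. A diffeomorphism $j\colon C\to C'$ between coisotropic submanifolds is \textbf{foliated} if $dj(F_x)=F'_{j(x)}$ for all $x\in C$.
\end{defi}

If $C$ has codimension $r$, then $F_x$ has dimension $r$ where $C$ is transverse to $\xi$, and $r-1$ elsewhere. For regular $C$ we have $F=T\F=\ker(d\theta|_{\xi_C})$, so $\F$ is determined by the pre-contact manifold $(C,\xi_C)$.

\subsection{The symplectic description}
To an $L$-valued one-form $\theta$ we attach the two-form
\[
\varpi_\theta\big((v,a),(w,b)\big):=d\theta(v,w)+a\,\theta(w)-b\,\theta(v)
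\]
on $TM\oplus\R$. This is the Atiyah form of \cite{V}, written using the flat connection. It depends linearly on $\theta$, and it is non-degenerate exactly when $\theta$ is contact. We view one-forms on $M$ as forms on $TM\oplus\R$ that vanish on $\one:=(0,1)$. Then $\iota_\one\varpi_\theta=\theta$.

For regular $C$, the next lemma goes back to \cite{T}.

\begin{lemma}\label{lem:symp}
Let $\theta$ be a contact form, $C$ a submanifold and $x\in C$. Put $W:=T_xC\oplus\R$, and let $W^\perp$ be its $\varpi_\theta$-orthogonal. Then
\[
W^\perp+\R\one=F_x\oplus\R .
\]
In particular, $C$ is coisotropic at $x$ if and only if $W^\perp\subset W$.
\end{lemma}

\begin{proof}
We have $\one^\perp=\xi_x\oplus\R$. Hence $W^\perp+\R\one=(W\cap\one^\perp)^\perp=((\xi_C)_x\oplus\R)^\perp$. A vector $(v,a)$ lies in this space exactly when $\theta(v)=0$ and $d\theta(v,\cdot)$ vanishes on $(\xi_C)_x$. The last assertion follows since $\one\in W$.
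\end{proof}

\section{Contact forms with a common characteristic foliation}\label{sec:segment}

We first record when the isotopy in Gray's theorem \cite[Thm.~2.2.2]{Ge} preserves a submanifold.

\begin{prop}\label{prop:gray}
Let $\theta_s$, $s\in[0,1]$, be a smooth path of contact forms, constant outside a compact set. Define a vector field $Y_s$ and a function $a_s$ by
\begin{equation}\label{eq:gray}
\iota_{(Y_s,a_s)}\varpi_{\theta_s}=-\dot\theta_s,
\end{equation}
and let $g_s$ be the flow of $Y_s$.
\begin{enumerate}
\item We have $\ker g_s^*\theta_s=\ker\theta_0$.
\item Let $C$ be properly embedded and coisotropic for each $\theta_s$, with characteristic distribution $F^s$. If $\dot\theta_s$ vanishes on $F^s$ for all $s$, then $g_s(C)=C$ for all $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Equation \eqref{eq:gray} says that $\theta_s(Y_s)=0$ and $\iota_{Y_s}d\theta_s+a_s\theta_s=-\dot\theta_s$. The field $Y_s$ is compactly supported, and
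\[
\tfrac{d}{ds}\,g_s^*\theta_s=g_s^*(\iota_{Y_s}d\theta_s+\dot\theta_s)=-(a_s\circ g_s)\,g_s^*\theta_s .
\]
This proves (1). For (2), fix $x\in C$ and take orthogonals with respect to $\varpi_{\theta_s}$. By Lemma~\ref{lem:symp}, $\dot\theta_s$ vanishes on $W^\perp$. So \eqref{eq:gray} gives $(Y_s,a_s)_x\in(W^\perp)^\perp=W$, which means that $Y_s$ is tangent to $C$.
\end{proof}

The following pointwise statement lets us apply Prop.~\ref{prop:gray} when no path is given.

\begin{lemma}\label{lem:key}
Let $\theta_0,\theta_1$ be contact forms. Assume that $C$ is coisotropic at $x$ for both, with the same characteristic space $F_x$. If $\theta_s:=(1-s)\theta_0+s\theta_1$ is contact at $x$, then:
\begin{enumerate}
\item $C$ is coisotropic at $x$ for $\theta_s$;
\item both $\theta_0$ and $\theta_1$ vanish on the characteristic space $F^s_x$ of $C$ for $\theta_s$.
\end{enumerate}
\end{lemma}

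\begin{proof}
Trivialize $L_x$, and let $r$ be the codimension of $C$. Write $\varpi_s:=\varpi_{\theta_s}=(1-s)\varpi_0+s\varpi_1$ and
\[
K_s:=\ker(\varpi_s|_W)=W\cap W^{\perp_s},\qquad P:=\operatorname{span}\{\theta_0|_W,\theta_1|_W\}\subset W^*.
\]
Since $\dim W^{\perp_s}=r$, we have $\dim K_s\le r$. By Lemma~\ref{lem:symp}, equality is equivalent to (1). Given (1), assertion (2) says that $P$ annihilates $K_s$. As $\dim W=2n+2-r$ and two-forms have even rank,
\begin{equation}\label{eq:parity}
\dim K_s\equiv r\pmod 2 .
\end{equation}

Put $E:=F_x\oplus\R$, and note that $P$ annihilates $E$. By Lemma~\ref{lem:symp} and the hypothesis,
\[
E=K_0+\R\one=K_1+\R\one,\qquad \dim K_0=\dim K_1=r .
\]
Hence, for $e\in E$ and $i=0,1$, the form $\iota_e\varpi_i|_W$ is a multiple of $\theta_i|_W$. We obtain a linear map
\[
b\colon E\to P,\quad e\mapsto\iota_e\varpi_s|_W,\qquad\text{with }\ \ker b\subset K_s .
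\]

\smallskip\noindent\underline{Case 1:} $\dim\ker b\ge r$. Then $K_s=\ker b$ has dimension $r$. It lies in $E$, so it is annihilated by $P$.

\smallskip\noindent\underline{Case 2:} $\dim\ker b<r$. If $\dim E=r$, then $E=K_0=K_1$ and $b=0$, which belongs to Case~1. So $\dim E=r+1$, and $b$ has rank at least two. Since $\dim P\le2$, the map $b$ is onto and $\dim\ker b=r-1$. By \eqref{eq:parity} we get $\dim K_s=r$. Finally, every element of $P$ has the form $\iota_e\varpi_s|_W$ with $e\in W$, so it vanishes on $K_s$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

The goal of this section is the following precise form of the Main Theorem.

\begin{thm}\label{thm:main}
Let $C\subset(M,\xi)$ be a compact coisotropic submanifold and $O$ an open neighborhood of $C$. The inclusion has a $\mathcal{C}^1$-neighborhood $\mathcal{U}\subset C^\infty(C,M)$ with the following property. If $j\in\mathcal{U}$ is a foliated diffeomorphism onto a coisotropic submanifold, then there is a contact isotopy $\psi_t$, $t\in[0,1]$, compactly supported in $O$, such that $\psi_1(C)=j(C)$.

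Moreover, for each $k\ge0$, the isotopy tends to the identity in $\mathcal{C}^k$ as $j$ tends to the inclusion in $\mathcal{C}^{k+1}$.
\end{thm}

We deduce it from a statement in which the contact isotopy does not depend on $C$, and $C$ need not be compact.

\begin{prop}\label{prop:correct}
Let $f_t$, $t\in[0,1]$, be an isotopy of $M$ supported in a compact set $K$. Assume that
\[
\theta_{s,t}:=(1-s)\theta+sf_t^*\theta
\]
is contact for all $s,t\in[0,1]$. Then there is a contact isotopy $\psi_t$, supported in $K$, with the following property. If $C$ is a properly embedded coisotropic submanifold and, for some $t$, the map $f_t|_C$ is a foliated diffeomorphism onto a coisotropic submanifold, then $\psi_t(C)=f_t(C)$ for that $t$.
\end{prop}

\begin{proof}
Apply Prop.~\ref{prop:gray} to $s\mapsto\theta_{s,t}$. This gives diffeomorphisms $g_{s,t}$, smooth in $(s,t)$ and supported in $K$, with $g_{s,0}=\mathrm{id}$. Put $\psi_t:=f_t\circ g_{1,t}$. Then $\psi_0=\mathrm{id}$ and
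\[
\ker\psi_t^*\theta=\ker g_{1,t}^*\theta_{1,t}=\xi .
\]

Now let $C$ and $t$ be as in the statement. Then $C$ is coisotropic for $\theta$ and for $f_t^*\theta$, with the same characteristic distribution. By Lemma~\ref{lem:key}, it is coisotropic for every $\theta_{s,t}$, and $\partial_s\theta_{s,t}=f_t^*\theta-\theta$ vanishes on the corresponding characteristic distribution. Prop.~\ref{prop:gray} gives $g_{1,t}(C)=C$. Hence $\psi_t(C)=f_t(C)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Fix a complete Riemannian metric and a tubular neighborhood $\pi\colon O'\to C$ inside $O$. Fix also an isomorphism $\pi^*(TM|_C)\cong TO'$ that is the identity along $C$, and a compactly supported function $\phi$ on $O'$ with $\phi|_C=1$.

A map $j$ close to the inclusion can be written as $\exp\circ\, v$ for a small section $v$ of $TM|_C$. Set
\[
f_t:=\exp\circ\,(t\phi\,\pi^*v).
\]
Then $f_0=\mathrm{id}$, $f_1|_C=j$, and $f_t$ is supported in $\operatorname{supp}\phi$. As $j$ tends to the inclusion in $\mathcal{C}^{k+1}$, the maps $f_t$ tend to the identity in $\mathcal{C}^{k+1}$, uniformly in $t$. In particular, they are diffeomorphisms when $j$ is $\mathcal{C}^1$-close to the inclusion.

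The forms $f_t^*\theta$ and $d(f_t^*\theta)=f_t^*d\theta$ involve only first derivatives of $f_t$. Hence $\theta_{s,t}$ and $\varpi_{\theta_{s,t}}$ tend to $\theta$ and $\varpi_\theta$ in $\mathcal{C}^k$. Taking $k=0$, we find a neighborhood $\mathcal{U}$ on which all $\theta_{s,t}$ are contact. Prop.~\ref{prop:correct} then yields $\psi_t$ with $\psi_1(C)=f_1(C)=j(C)$.

Finally, the vector fields defined by \eqref{eq:gray} tend to zero in $\mathcal{C}^k$. So $g_{1,t}$ and $\psi_t$ tend to the identity in $\mathcal{C}^k$.
\end{proof}

\begin{remark}
In Thm.~\ref{thm:main} it suffices that $j(C)$ is coisotropic and $dj(F_x)=F'_{j(x)}$ on a dense subset of $C$. Indeed, in Lemma~\ref{lem:key} the condition $\dim K_s\ge r$ is closed in $x$. Once it holds everywhere, $K_s$ is a vector bundle, and conclusion (2) is closed as well. So the theorem does not depend on how one defines the foliation at singular points, provided these are nowhere dense.
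\end{remark}

\section{Application to contact isotopy classes}\label{sec:classes}

Let $C$ be a compact coisotropic submanifold. Denote by $\Emb(C)$ the space of embeddings $C\to M$ that are foliated diffeomorphisms onto coisotropic submanifolds, with the $\mathcal{C}^1$-topology. The images of its elements form $\Def(C)$.

\begin{cor}\label{cor:countable}
The contact isotopy class of $j(C)$ is a locally constant function of $j\in\Emb(C)$. Consequently:
\begin{enumerate}
\item a submanifold is contact isotopic to $C$ if and only if it equals $j(C)$ for some $j$ in the connected component of the inclusion in $\Emb(C)$;
\item $\Def(C)$ is a union of at most countably many contact isotopy classes.
\end{enumerate}
\end{cor}

\begin{proof}
If $j'$ is close to $j$, apply Thm.~\ref{thm:main} to the submanifold $j(C)$ and the embedding $j'\circ j^{-1}$. This gives local constancy, and hence the ``if'' part of (1). Conversely, a contact isotopy restricts to a path in $\Emb(C)$. For (2), note that $\Emb(C)$ is second countable, so any partition of it into open sets is countable.
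\end{proof}

For smooth paths the isotopy can be chosen to follow the path. The next statement contains the main theorem of \cite{GT}.

\begin{cor}\label{cor:paths}
Let $j_t$, $t\in[0,1]$, be a smooth path in $\Emb(C)$ starting at the inclusion. Then there is a compactly supported contact isotopy $\psi_t$ of $M$ with $\psi_t(C)=j_t(C)$ for all $t\in[0,1]$.
\end{cor}

\begin{proof}
Extend $j_t$ to a compactly supported isotopy $f_t$ of $M$, and put $\theta_t:=f_t^*\theta$. Then $C$ is coisotropic for all $\theta_t$, with the same characteristic distribution $F$. Differentiating $\theta_t|_F=0$ gives $\dot\theta_t|_F=0$. With $g_t$ as in Prop.~\ref{prop:gray}, the isotopy $\psi_t:=f_t\circ g_t$ has the required properties.
\end{proof}

\section{Sharpness}\label{sec:sharp}

In this section, a smooth path of submanifolds is the image of a smooth path of embeddings, with no condition on foliations. The Sharpness Theorem follows from the next result, since uniform convergence with bounded derivatives implies $\mathcal{C}^{0,\gamma}$-convergence for all $\gamma<1$.

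\begin{thm}\label{thm:sharp}
Let $(M^{2n+1},\xi)$ be a contact manifold and $1\le r\le n-1$. There is a compact regular coisotropic submanifold $C$ of codimension $r$ and, for each integer $\nu\ge0$, a smooth path of regular coisotropic submanifolds $C^\nu_t$, $t\in[0,t_\nu]$, such that $C^\nu_0=C^0_t=C$ and the following hold.
\begin{enumerate}
\item There are foliated diffeomorphisms $j^\nu_t\colon C\to C_t^\nu$. As $t\to0$, they converge uniformly to the inclusion, with bounded first derivatives.
\item If $\nu\ne\nu'$ and $t,t'>0$, then no diffeomorphism $C^\nu_t\to C^{\nu'}_{t'}$ preserves the induced hyperplane fields.
\item If $r\le n-2$, then $j_t^\nu$ depends smoothly on $t>0$.
\end{enumerate}
\end{thm}

The range of $r$ is optimal for (1) and (2), because a regular coisotropic submanifold of codimension $n$ has $\xi_C=T\F$. For $r=n-1$, we do not claim that $j^\nu_t$ is continuous in $t>0$.

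\subsection{Suspensions}
Put $m:=n-r\ge1$. Let $\lambda=\sum(x_l\,dy_l-y_l\,dx_l)$ denote the standard form on a complex coordinate space. Let $N:=S^{2m+1}$, with contact form $\alpha:=\lambda|_N$ and contact structure $\xi_N$. Put $T:=(\R/2\pi\mathbb{Z})^r$ and
\[
U:=N\times T\times(-\tfrac12,\tfrac12)^r,\qquad\text{with contact form }\ \alpha+\textstyle\sum_l p_l\,dq_l .
\]
This form is the pullback of $\lambda$ under the map
\[
(x,q,p)\mapsto\big(e^{-\ii(q_1+\dots+q_r)}x,\ \sqrt{1+p_1}\,e^{\ii q_1},\dots,\sqrt{1+p_r}\,e^{\ii q_r}\big)\in\C^{n+1}.
\]
Composing with the radial projection gives a contact embedding of $U$ into $S^{2n+1}$, whose image is not dense. The punctured sphere is contactomorphic to the standard $\R^{2n+1}$ \cite[Prop.~2.1.8]{Ge}. Using a contact dilation and a Darboux chart, we can therefore embed $U$ in $M$. From now on we work in $U$.

For a contact vector field $X$ on $N$ with $|\alpha(X)|<\frac12$, set
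\[
C_X:=\{p_1=-\alpha(X),\ p_2=\dots=p_r=0\}\cong N\times T .
\]
The contact form restricts to the nowhere zero form $\theta_X=\alpha-\alpha(X)\,dq_1$. If $\mathcal{L}_X\alpha=\mu\alpha$, then $\mathcal{L}_{\partial_{q_1}+X}\theta_X=\mu\theta_X$. So the $r$ independent vector fields
\[
\partial_{q_1}+X,\ \partial_{q_2},\ \dots,\ \partial_{q_r}
\]
lie in $\ker\theta_X$ and preserve it. They therefore span $F$. Thus $C_X$ is regular coisotropic, and these fields generate its characteristic foliation.

Let $h$ be a diffeomorphism of $N$ for which $h_*X$ is again contact, with $|\alpha(h_*X)|<\frac12$. Then $h\times\mathrm{id}$ is a foliated diffeomorphism $C_X\to C_{h_*X}$, even if $h$ is not a contactomorphism.

For our vector fields, the foliation remembers the support of $X$.

\begin{lemma}\label{lem:support}
Let $B_1,B_2,\dots$ be closed balls in a chart of $N$, each with a neighborhood meeting none of the others. Assume that $X$ vanishes outside the balls, and that in the interior of each ball it is real-analytic and not identically zero. Put $A:=\overline{\bigcup_l B_l}$. Then the closure of the union of the non-compact leaves of $C_X$ is $A\times T$.
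\end{lemma}

\begin{proof}
Let $\varphi$ be the time-$2\pi$ map of $X$. The leaf through $(x,q)$ is compact exactly when $x$ is a periodic point of $\varphi$. So it suffices to show that non-periodic points are dense in each ball $B$.

Suppose that $\varphi^k|_B=\mathrm{id}$ for some $k\ge1$. Then $X|_B$, extended by zero, generates a circle action on $N$ that is trivial on an open set. This action is isometric for an averaged metric, so it is trivial on all of $N$, a contradiction. By analyticity, the fixed set of each $\varphi^k$ is therefore nowhere dense in $B$. Baire's theorem finishes the proof.
\end{proof}

We will construct such a field $X$ and, for each $\nu\ge1$ and small $t>0$, diffeomorphisms $h_t=h_t^\nu$ of $N$ such that:
\begin{itemize}
\item[(a)] $h_t\to\mathrm{id}$ uniformly as $t\to0$, with bounded first derivatives;
\item[(b)] the fields $X_t:=(h_t)_*X$, together with $X_0:=X$, form a smooth path of contact vector fields.
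\end{itemize}
For $\nu=0$ we take $h_t=\mathrm{id}$. Then $C^\nu_t:=C_{X_t}$ and $j^\nu_t:=h_t\times\mathrm{id}$ satisfy part (1) of Thm.~\ref{thm:sharp}.

By Lemma~\ref{lem:support}, the set $S:=h_t(A)\times T$ is determined by the foliation of $C^\nu_t$, hence by its hyperplane field. For part (2), we will recover $\nu$ from the hyperplane field and the tangent cones of $S$. The \textbf{tangent cone} of a set $S$ at $z$ consists of all limits of sequences $c_l(z_l-z)$ in a chart, where $c_l>0$, $z_l\in S$ and $z_l\to z$. It is natural under diffeomorphisms.

We use the following notation. Let $\beta(v):=e^{-1/(1-|v|^2)}$ for $|v|<1$, and $\beta(v):=0$ otherwise. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\epsilon_k:=\delta e^{-k^2}$, where $\delta>0$ is small enough to ensure $|\alpha(X)|<\frac12$. Note that $\sum_k c^k\epsilon_k<\infty$ for every $c>0$.

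\subsection{The case $m\ge2$}
Here the balls accumulate on a circle, and $\nu$ is detected by a Maslov index.

\smallskip\noindent\underline{Step 1: the vector field.}
We use the chart
\[
(\R/2\pi\mathbb{Z})\times\C^m\to N,\qquad(\tau,w)\mapsto(e^{\ii\tau},w)/\sqrt{1+|w|^2},
\]
in which $\xi_N$ is the kernel of $\alpha_0:=d\tau+\lambda$. Let $Z:=\{w=0\}$, and let $e_1,\dots,e_m$ be the standard basis of $\R^m\subset\C^m$. For $k\ge1$, the \emph{balls of generation $k$} have radius $16^{-k}$ and centers
\[
(2\pi a4^{-k},\,4^{-k}e_b),\qquad 1\le a<4^k,\quad 1\le b\le m .
\]
All these balls are disjoint, and $4^k|w|\in[\frac34,\frac54]$ on those of generation $k$. For a ball $B$ of generation $k$ with center $o$, let $Y_B$ be the contact vector field with $\alpha_0(Y_B)=\epsilon_k\,\beta(16^k(\,\cdot-o))$.

The sum $X:=\sum_BY_B$ is smooth, and Lemma~\ref{lem:support} applies with $A=Z\cup\bigcup B$.

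\smallskip\noindent\underline{Claim:} At each $z\in Z$, the tangent cone of $A$ spans $T_zZ\oplus\R^m$.

\smallskip\noindent
On generation $k$ we have $|\operatorname{Im}w|/|w|=O(4^{-k})$, so the cone lies in this space. It contains $T_zZ$. For each $b$, choose the center of generation $k$ over $4^{-k}e_b$ that is nearest to $z$, and take $c_k=4^k$. A subsequence converges to an element of the cone with $w$-component $e_b$. This proves the claim.

\smallskip\noindent\underline{Step 2: the diffeomorphisms.}
Let $D(\vartheta):=\operatorname{diag}(e^{\ii\vartheta},1,\dots,1)\in U(m)\subset SO(2m)$. For $s\in[0,2\nu]$, $0<\tau<2\pi$ and small $w$, put
\[
\Gamma_s(\tau,w):=\Big(\tau,\ \frac{D(s\tau)w}{\sqrt{1-s|w_1|^2}}\Big).
\]
Then $\Gamma_s^*\alpha_0=\alpha_0/(1-s|w_1|^2)$, so $\Gamma_s$ is a contact embedding. For $s=0$ and $s=2\nu$ it extends across $\tau=0$. We will interpolate between $\Gamma_{2\nu}$ near $Z$ and the identity away from $Z$, using some $\Gamma_s$ on each ball.

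Since $m\ge2$, we have $\pi_1(SO(2m))=\mathbb{Z}/2$. So the loop $s\mapsto D(-2\pi s)$, $s\in[0,2\nu]$, is contractible in $SO(2m)$. Choose a smooth map $\Pi\colon[0,2\nu]\times\R\to SO(2m)$ with
\[
\Pi(s,v)=D(-2\pi s)\ \text{ for } v\le\tfrac12,\qquad \Pi(s,v)=I\ \text{ for } v\ge1,\qquad \Pi(0,v)=\Pi(2\nu,v)=I .
\]
Choose a smooth non-decreasing function $\eta$ on $(0,\infty)$ with $\eta(4\rho)=4\eta(\rho)$ and $\eta=1$ on $[\frac12,\frac32]$. Then $\rho/2\le\eta(\rho)\le3\rho$, and $\eta'$ is bounded. For small $t>0$ and $\tau\in[0,2\pi]$, put
\[
s_t(\rho):=2\nu\,\chi\big(t/\eta(\rho)\big),\qquad
u_t(\tau,\rho):=D\big(s_t(\rho)\tau\big)\,\Pi\Big(s_t(\rho),\frac{2\pi-\tau}{t}\Big).
\]
Note that $s_t=2\nu$ for $\rho\le t/6$, and $s_t=0$ for $\rho\ge2t$. Near $\tau=0$ we have $u_t=D(s_t\tau)$, and near $\tau=2\pi$ we have $u_t=D(s_t(\tau-2\pi))$. So $u_t$ is smooth in $\tau\in\R/2\pi\mathbb{Z}$. Define $h_t:=\dil_t\circ\rot_t$, where
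\[
\rot_t(\tau,w):=\big(\tau,u_t(\tau,|w|)\,w\big),\qquad
\dil_t(\tau,w):=\Big(\tau,\frac{w}{\sqrt{1-s_t(|w|)\,|w_1|^2}}\Big).
\]

Both maps are supported in $\{|w|\le2t\}$ and depend smoothly on $t>0$. The first derivatives of $s_t$ and $u_t$ in $(\tau,\rho)$ are $O(1/t)$. Hence $\rot_t$, which preserves $\tau$ and $|w|$, is a diffeomorphism with derivative bounded independently of $t$. The map $\dil_t$ is $O(t^2)$-close to the identity in $\mathcal{C}^1$, so it is a diffeomorphism for small $t$. This proves (a), and part (3) of the theorem.

On a ball of generation $k$, the function $s_t(|w|)$ is the constant $\sigma_k(t):=2\nu\chi(4^kt)$. The factor $\Pi$ equals $I$ there. This is clear if $\sigma_k(t)\in\{0,2\nu\}$. Otherwise $4^{-k}>t/2$, and on the ball we have $2\pi-\tau\ge6\cdot4^{-k}>t$. So $h_t=\Gamma_{\sigma_k(t)}$ on the ball, and
\[
X_t=\sum_k\ \sum_{B\text{ of generation }k}(\Gamma_{\sigma_k(t)})_*Y_B .
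\]
This formula also holds at $t=0$. Each term is a contact vector field depending smoothly on $t\in[0,t_\nu]$. The $\mathcal{C}^l$-norm of the $k$-th inner sum, in time and space jointly, is at most $c^k\epsilon_k$ for some $c=c(l,\nu)$. This proves (b).

\smallskip\noindent\underline{Step 3: the invariant.}
Let $t>0$. The set $Z\times T$ is the only connected component of $S$ with empty interior. Consider the bundle $Q:=\ker\theta_{X_t}/T\F$ over $C_t^\nu$. The hyperplane field determines its symplectic form $d\theta_{X_t}$ up to a nowhere zero function, which has constant sign. The inclusion of $TN$ into $T(N\times T)$ identifies $Q$ with the pullback of $(\xi_N,d\alpha)$.

At a point $((\tau,0),q)\in Z\times T$, intersect the span of the tangent cone of $S$ with $\ker\theta_{X_t}$, and project to $Q=\C^m$. Along $Z$ the field $X_t$ vanishes, and near $Z$ we have $h_t=\Gamma_{2\nu}$. By the Claim, the result is the Lagrangian subspace
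\[
\Lambda_{(\tau,q)}=D(2\nu\tau)\,\R^m .
\]

The loop $Z\times\{q\}$ generates the kernel of $H_1(Z\times T;\mathbb{Z})\to H_1(N\times T;\mathbb{Z})$, so its class is intrinsic up to sign. Compute the Maslov index of $\Lambda$ along this loop, using a trivialization of $\det_\C Q$ over all of $N\times T$. The choice of trivialization does not matter, because the loop is null-homologous in $N\times T$. Hence the absolute value of this index is an invariant of the pre-contact manifold $C^\nu_t$.

At $x\in N\subset\C^{m+1}$, we may use the trivialization $v_1\wedge\dots\wedge v_m\mapsto\det(x,v_1,\dots,v_m)$. On the frame $D(2\nu\tau)e_1,\dots,D(2\nu\tau)e_m$ it takes the value $e^{\ii(1+2\nu)\tau}$. The Maslov index is the degree of the square of this function, which is $2+4\nu$. This determines $\nu$, and proves part (2) for $m\ge2$.

\subsection{The case $m=1$}
Here the balls accumulate at points, and $\nu$ is detected by the side of $\xi_N$ from which they approach.

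\smallskip\noindent\underline{Step 1: the vector field.}
Identify $N$ minus a point with $\R^3$, with coordinates $w=(x,y,z)$ and $\xi_N=\ker\alpha_0$, where $\alpha_0:=dz+x\,dy$. Translations parallel to the plane $\{x=0\}$ preserve $\alpha_0$. Let $R_\vartheta$ be the rotation by $\vartheta$ about the $x$-axis, and put $c(\vartheta):=R_\vartheta(0,0,1)$. The half-turn $R_\pi(x,y,z)=(x,-y,-z)$ satisfies $R_\pi^*\alpha_0=-\alpha_0$.

Put $H(w):=y\,\beta(10w)$, so that $H\circ R_\pi=-H$. Let $o_a:=(0,2^{-a},0)$ for $a\ge1$. The balls of radius $2\cdot4^{-a-1}$ about the points $o_a$ are disjoint. Define a contact vector field $X_t$ by
\[
\alpha_0(X_t)(w)=\sum_{1\le a<k}\epsilon_k\,H\big(4^k(w-o_a)-c(\vartheta_{a,k}(t))\big),\qquad
\vartheta_{a,k}(t):=\begin{cases}\pi\chi(4^kt)&\text{if } a\le\nu,\\ 0&\text{if } a>\nu.\end{cases}
\]
The series converges with all its derivatives in $(t,w)$, so $X_t$ is a smooth path. The field $X:=X_0$ does not depend on $\nu$. Lemma~\ref{lem:support} applies to it, with the balls $B_{a,k}$ of radius $4^{-k}/10$ centered at $o_a+4^{-k}c(0)$. The set $A$ consists of these balls, the points $o_a$ and the origin.

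\smallskip\noindent\underline{Step 2: the diffeomorphisms.}
We first choose a smooth family of diffeomorphisms $G_\vartheta$ of $\R^3$, $\vartheta\in[0,\pi]$, supported in $\{|w|<2\}$, such that:
\begin{itemize}
\item $G_\vartheta=R_\pi$ on $\{|w|\le\frac13\}$;
\item $G_\vartheta$ is the translation by $c(\vartheta)-c(0)$ on the ball of radius $\frac1{10}$ about $c(0)$.
\end{itemize}
To obtain it, rotate each sphere $\{|w|=\rho\}$ about the $x$-axis by an angle that equals $\pi$ for $\rho\le\frac13$ and $0$ for $\rho\ge\frac12$. Then compose with an isotopy, supported in $\{\frac12<|w|<2\}$, that translates the ball along the arc $c$.

For $0<t<4^{-\nu}$, let $k>\nu$ be the integer with $1\le4^kt<4$, and put $\vartheta:=\pi\chi(4^kt)$. Define
\[
h_t(o_a+w):=o_a+4^{-k}G_\vartheta(4^kw)\qquad\text{for } a\le\nu\text{ and }|w|\le2\cdot4^{-k},
\]
and let $h_t$ be the identity elsewhere. Property (a) is clear.

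For (b) we check that $(h_t)_*X=X_t$, ball by ball. There is nothing to prove for $a>\nu$. For $a\le\nu$, there are three cases for the ball $B_{a,l}$.
\begin{itemize}
\item If $l<k$, then $h_t$ is the identity on it and $\vartheta_{a,l}(t)=0$.
\item If $l=k$, then $h_t$ is the translation by $4^{-k}(c(\vartheta)-c(0))$ on it. This preserves $\alpha_0$, and $\vartheta_{a,k}(t)=\vartheta$.
\item If $l>k$, then $h_t$ is the half-turn about $o_a$ on it, and $\vartheta_{a,l}(t)=\pi$. In coordinates centered at $o_a$, the half-turn sends the Hamiltonian $H(4^lw-c(0))$ to
\[
-H\big(4^lR_\pi w-c(0)\big)=H\big(4^lw-c(\pi)\big).
\]
\end{itemize}
In each case we obtain the corresponding term of $X_t$.

\smallskip\noindent\underline{Step 3: the invariant.}
Let $t>0$. The connected components of $S$ with empty interior are the tori $\{o_a\}\times T$ and $\{0\}\times T$. The last one is the only one on which the others accumulate. So the family of tori $\{o_a\}\times T$ is intrinsic.

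At $o_a$ we have $X_t=0$ and $\alpha_0=dz$. The tangent cone of $h_t(A)$ at $o_a$ contains $c(0)$ and lies in $\{z\ge0\}$ if $a>\nu$. It contains $-c(0)$ and lies in $\{z\le0\}$ if $a\le\nu$. So along each of these tori, the tangent cone of $S$ lies on one well-defined side of $\ker\theta_{X_t}$. One side occurs for exactly $\nu$ tori, and the other for infinitely many.

Since $N\times T$ is connected, a diffeomorphism preserving the hyperplane fields either preserves the two sides everywhere or swaps them everywhere. Hence $\nu$ is an invariant. This proves part (2) for $m=1$, and completes the proof of Thm.~\ref{thm:sharp}. \qed

\end{document}
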